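\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage{xcolor}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\FT}{\mathcal{F}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\size}{\mathsf{size}}

\title[Fourier transforms on inverse semigroups]{M\"obius inversion and the complexity of Fourier transforms on inverse semigroups}
\author{Claude}
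\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exponent of the Fourier transform on finite inverse semigroups. For every inverse semigroup with $n$ elements, the Fourier transform, its inverse and the convolution product can be computed with $O(n^{3/2})$ arithmetic operations. The same bound holds for the zeta and M\"obius transforms of every lattice with $n$ elements. These bounds are optimal up to a factor of $\log n$. The exponent becomes $2$ if either of the two conditions that characterize inverse semigroups is dropped.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fast Fourier transforms go back to the algorithms of Yates~\cite{Yates} for elementary abelian $2$-groups and of Cooley and Tukey~\cite{CT} for cyclic groups. For an arbitrary finite group $G$, the Fourier transform evaluates an element of $\CC G$ at all the irreducible representations of $G$. A direct evaluation takes about $|G|^2$ operations. Work of Clausen and Baum lowered the exponent to $3/2$ (see~\cite[Chapter~13]{BCS}), and Umans~\cite{Umans} lowered it to $\omega/2$, where $\omega$ is the exponent of matrix multiplication. It is widely expected that the true exponent for groups is $1$.

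Malandro and Rockmore~\cite{MR} initiated the study of the same problem for inverse semigroups, which describe partial symmetries. The algebra of a finite inverse semigroup is semisimple, so its Fourier transform is again an invertible change of basis. By a theorem of Steinberg~\cite{Steinberg.2008}, it splits into Fourier transforms on the maximal subgroups and a summation over the natural partial order, called the zeta transform. This has led to algorithms of nearly linear cost for the rook monoid, for its wreath products and for several other families~\cite{MR, Malandro.2010, Malandro.2015}. The obstacle to a general result is the zeta transform.

This obstacle is already present for lattices, which are inverse semigroups under the meet operation. Bj\"orklund, Husfeldt, Kaski, Koivisto, Nederlof and Parviainen~\cite{BHKKNP} computed the zeta transform of a lattice with $n$ elements and $j$ join-irreducibles in $O(nj)$ operations. Kaski, Kohonen and Westerb\"ack~\cite{KKW} showed that one operation for each cover relation is enough for semimodular lattices and certain other posets. The first bound is quadratic in the worst case and the second applies to special classes. To our knowledge, no bound with an exponent smaller than $2$ was known for all inverse semigroups, or even for all lattices.

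Here we show that the correct exponent is $3/2$. Let $T(n)$ be the largest number of operations needed for the Fourier transform of an inverse semigroup with $n$ elements. Theorems~\ref{thm:upper} and~\ref{thm:lower} give absolute constants $c,C>0$ such that, for all large $n$,
\[
    c\, \frac{n^{3/2}}{\log n} \;\leqslant\; T(n) \;\leqslant\; C\, n^{3/2}.
\]
The same estimates hold for the inverse transform and for multiplication in the semigroup algebra. For lattices the upper bound is $2n^{3/2}$, and only additions and subtractions are used. The lower bound allows arbitrary complex scalars. It shows that Umans's theorem does not extend from groups to inverse semigroups. We do not close the logarithmic gap between the two bounds.

A semigroup is inverse exactly when it is regular and its idempotents commute. We also prove that both conditions are needed: if either one is removed, then the Fourier transform can require on the order of $n^2/\log n$ operations.

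Several of our ingredients come from earlier work. We cut the semilattice of idempotents into blocks by the greedy procedure that Munro, Sandlund and Sinnamon~\cite{MSS} used to store a lattice in $O(n^{3/2})$ words. We show that these blocks factor the zeta transform of the whole semigroup into two triangular matrices. For lattices both factors are sparse. In general one factor is dense, and we evaluate its dense part through the representations of the maximal subgroups. The lower bound is a counting argument in the manner of Shannon and Lupanov. It uses the lattices obtained from point--line incidences, as in the work of Klotz and Lucht~\cite{KL}, together with a bound on zero patterns due to R\'onyai, Babai and Ganapathy~\cite{RBG}.

The sections are arranged as follows. Section~\ref{sec:algebra} fixes the model of computation and recalls the structure of the algebra of an inverse semigroup. In Section~\ref{sec:factorization}, we factor the zeta transform and deduce the bound for lattices. The upper bound for all inverse semigroups is proved in Section~\ref{sec:upper}, and the lower bounds are proved in Section~\ref{sec:lower}.

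\section{The algebra of a finite inverse semigroup}
\label{sec:algebra}

We define circuits in Section~\ref{sec:circuits} and collect the facts that we need about inverse semigroups in Section~\ref{sec:inverse}. Fourier transforms are introduced in Section~\ref{sec:fourier}. Section~\ref{sec:reduction} explains how they reduce to the zeta transform and the maximal subgroups.

\subsection{Circuits}
\label{sec:circuits}

A \defn{linear circuit} consists of inputs and a sequence of gates. Each gate computes $\alpha u+\beta w$, where $\alpha,\beta\in\CC$ are fixed scalars and each of $u,w$ is an input, an earlier gate or the constant $0$. The inputs, the gates and the constant $0$ are the \defn{nodes} of the circuit, and the outputs are a designated list of nodes. For a matrix $M$, we write $\size(M)$ for the least number of gates in a linear circuit computing $x\mapsto Mx$. This is the standard model for Fourier transforms. As usual, the circuit may depend on the semigroup, and the cost of finding it is not counted.

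A \defn{bilinear circuit} applies a linear circuit to each of two input vectors, forms some products of a node of the first with a node of the second, and applies a third linear circuit to these products. Its size is the total number of gates and products. This defines $\size(\mu)$ for a bilinear map $\mu$.

We call a matrix \defn{unitriangular} if it is triangular with ones on the diagonal for some ordering of its index set. The following facts are standard.

\begin{lemma}
\label{lem:circuits}
Let $M$ be a matrix.
\begin{enumerate}[label=(\alph*)]
\item If $M$ has $N$ nonzero entries, then $\size(M)\leqslant N$.
\item If $M$ is a unitriangular $0/1$ matrix with $N$ ones off the diagonal, then $M$ can be applied with $N$ additions and $M^{-1}$ with $N$ subtractions.
\item If $M$ has $m$ rows, then $\size(M^{\mathsf T})\leqslant 2\,\size(M)+m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), evaluate row by row, using back substitution for $M^{-1}$. For (c), reverse the wires of a circuit for $M$. Each of the two wires entering a gate, and each output, then accounts for at most one gate.
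\end{proof}

\subsection{Inverse semigroups}
\label{sec:inverse}

We refer to~\cite{Lawson} and~\cite[Chapter~3]{Steinberg.2016} for the material in this section. A semigroup $S$ is \defn{regular} if $s\in sSs$ for all $s\in S$, and it is \defn{inverse} if in addition its idempotents commute. In that case each $s$ has a unique inverse $s^{-1}$ satisfying $ss^{-1}s=s$ and $s^{-1}ss^{-1}=s^{-1}$, and $(st)^{-1}=t^{-1}s^{-1}$.

Let $S$ be a finite inverse semigroup. Its idempotents form a meet semilattice $E$, in which the meet is the product. The \defn{domain} and \defn{range} of $s\in S$ are the idempotents
\[
    \dom(s)=s^{-1}s \qquad\text{and}\qquad \ran(s)=ss^{-1}.
\]
The \defn{natural partial order} on $S$ is defined by $t\leqslant s$ if $t=s\,\dom(t)$. It extends the order on $E$.

\begin{lemma}
\label{lem:order}
Let $s,t\in S$ and $e\in E$.
\begin{enumerate}[label=(\alph*)]
\item $\dom(se)=\dom(s)e$ and $se\leqslant s$.
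\item The map $\dom$ is a bijection from $\{t\in S : t\leqslant s\}$ to $\{e\in E : e\leqslant\dom(s)\}$.
\item If $\dom(t)\leqslant e$, then $t\leqslant s$ if and only if $t\leqslant se$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since idempotents commute, $\dom(se)=e\,\dom(s)\,e=\dom(s)e$. Hence $s\,\dom(se)=se$, which proves (a). It follows that $e\mapsto se$ is inverse to the map in (b). Part (c) holds because $se\,\dom(t)=s\,\dom(t)$.
\end{proof}

For $e\in E$, the $\mathcal{L}$-class and the \defn{maximal subgroup} at $e$ are
\[
    L_e=\{s\in S : \dom(s)=e\} \qquad\text{and}\qquad G_e=\{s\in L_e : \ran(s)=e\}.
\]
The sets $L_e$ partition $S$. Two idempotents are \defn{isomorphic} if they are the domain and the range of some element, and we write $[e]$ for the isomorphism class of $e$. For each $a\in[e]$, choose $p_a\in L_e$ with $\ran(p_a)=a$. Then every element of $L_e$ is uniquely of the form $p_ag$ with $a\in[e]$ and $g\in G_e$. Likewise, every element whose domain lies in $[e]$ is uniquely of the form $p_agp_b^{-1}$ with $a,b\in[e]$ and $g\in G_e$. Thus, if $r_e=|[e]|$, then
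\begin{equation}
\label{eq:count}
    |L_e|=r_e|G_e| \qquad\text{and}\qquad \sum_{[e]} r_e^2\,|G_e|=|S|,
\end{equation}
where the sum runs over the isomorphism classes of idempotents.

\subsection{Fourier transforms}
\label{sec:fourier}

Let $S$ be any finite semigroup. We identify a function $f\colon S\to\CC$ with the element $\sum_s f(s)s$ of $\CC S$. The multiplication $\mu_S\colon\CC S\times\CC S\to\CC S$ is called \defn{convolution}. Choose a matrix representation $\rho$, of degree $d_\rho$, for each isomorphism class of simple $\CC S$-modules. The \defn{Fourier transform} is the linear map
\[
    \FT_S\colon f\longmapsto \big(\widehat f(\rho)\big)_\rho,
    \qquad\text{where}\qquad \widehat f(\rho)=\sum_{s\in S}f(s)\rho(s).
\]
We have $\sum_\rho d_\rho^2\leqslant |S|$, and therefore
\begin{equation}
\label{eq:cubes}
    \sum_\rho d_\rho^3\leqslant |S|^{3/2}.
\end{equation}
Conjugating a $d\times d$ matrix by a fixed matrix takes at most $2d^3$ gates. By~\eqref{eq:cubes}, a different choice of bases therefore changes $\size(\FT_S)$ by at most $2|S|^{3/2}$. The same is true of $\size(\FT_S^{-1})$ when the inverse exists.

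For groups we use the following known bound.

\begin{theorem}
\label{thm:groups}
There is an absolute constant $c_0$ such that $\size(\FT_G)$ and $\size(\FT_G^{-1})$ are at most $c_0|G|^{3/2}$ for every finite group $G$ and every choice of bases.
\end{theorem}

Indeed, Umans~\cite{Umans} proved that $\size(\FT_G)=O(|G|^{\omega/2+\varepsilon})$ for every fixed $\varepsilon>0$, and $\omega<3$. By the Fourier inversion formula, $\FT_G^{-1}$ is the transpose of $\FT_G$ up to a permutation and a rescaling of coordinates, so Lemma~\ref{lem:circuits}(c) gives the bound for the inverse.

\subsection{Reduction to the maximal subgroups}
\label{sec:reduction}

The \defn{zeta transform} of a finite inverse semigroup $S$ is the unitriangular operator $\zeta_S$ on $\CC S$ given by
\[
    (\zeta_Sf)(t)=\sum_{s\geqslant t}f(s).
\]
Its inverse is the \defn{M\"obius transform}. The next result is due to Steinberg~\cite{Steinberg.2008}; see also~\cite[Chapter~9]{Steinberg.2016}. Its use for computing Fourier transforms is due to Malandro and Rockmore~\cite{MR, Malandro.2010}.

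\begin{theorem}
\label{thm:steinberg}
Let $S$ be a finite inverse semigroup. Then $\FT_S$ is an isomorphism from $\CC S$ onto a product of matrix algebras. The simple $\CC S$-modules are indexed by the pairs $(e,\rho)$, where $e$ runs over representatives of the isomorphism classes of idempotents and $\rho$ over the irreducible representations of $G_e$. In a suitable basis, $\widehat f(e,\rho)$ is the block matrix
\[
    \Big(\sum_{g\in G_e}(\zeta_Sf)(p_agp_b^{-1})\,\rho(g)\Big)_{a,b\in[e]}.
\]
\end{theorem}

In particular, if $S$ is a semilattice, then all its simple modules have dimension one and $\FT_S=\zeta_S$.

\section{A factorization of the zeta transform}
\label{sec:factorization}

Throughout this section and the next, $S$ is an inverse semigroup with $n$ elements, $E$ is its semilattice of idempotents, and $k=\lceil\sqrt{|E|}\,\rceil$. We partition $E$ into blocks in Section~\ref{sec:blocks} and use the blocks to factor $\zeta_S$ in Section~\ref{sec:factors}. The case of lattices follows in Section~\ref{sec:lattices}.

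\subsection{Blocks of idempotents}
\label{sec:blocks}

The following construction is the block decomposition of~\cite{MSS}.

\begin{definition}
Put $R_0=E$. Suppose that $R_{i-1}$ has been defined, and consider the elements $h\in R_{i-1}$ such that
\[
    |\{e\in R_{i-1} : e\leqslant h\}|\geqslant k.
\]
If there are any, let $h_i$ be a minimal one, and put
\[
    B_i=\{e\in R_{i-1} : e\leqslant h_i\} \qquad\text{and}\qquad R_i=R_{i-1}\setminus B_i.
\]
If there are none, put $\ell=i-1$ and $B_{\ell+1}=R_\ell$, and stop. The sets $B_1,\ldots,B_{\ell+1}$ are the \defn{blocks} of $E$, and $h_1,\ldots,h_\ell$ are the \defn{headers}. The last block has no header and may be empty.
\end{definition}

\begin{lemma}
\label{lem:blocks}
The blocks are disjoint, their union is $E$, and they have the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\ell\leqslant\sqrt{|E|}$.
\item If $e\in B_i$ is not a header, then at most $k-2$ elements of $B_i$ lie strictly below $e$.
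\item If $i\leqslant\ell$, $e\in B_i$ and $e\leqslant e'\leqslant h_i$, then $e'\in B_i$.
\item If $e\in B_{\ell+1}$, $e'\in E$ and $e\leqslant e'$, then $e'\in B_{\ell+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of the first $\ell$ blocks has at least $k$ elements, which gives (a). If $e\in B_i$ is not a header, then fewer than $k$ elements of $R_{i-1}$ lie weakly below $e$. This follows from the minimality of $h_i$ when $i\leqslant\ell$, and from the stopping rule when $i=\ell+1$. One of these elements is $e$ itself, so (b) holds. Finally, $R_i$ consists of the idempotents that lie weakly below none of $h_1,\ldots,h_i$. It is therefore closed upwards in $E$, which gives (c) and (d).
\end{proof}

\subsection{The two factors}
\label{sec:factors}

Let $S_i=\{s\in S : \dom(s)\in B_i\}$. We define operators $\Pi$ and $\Lambda$ on $\CC S$ by
\[
    (\Pi f)(u)=
    \begin{cases}
        \displaystyle\sum_{s\in S,\; sh_i=u}f(s), & \text{if $u\in S_i$ and $i\leqslant\ell$,}\\[3ex]
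        f(u), & \text{if $u\in S_{\ell+1}$,}
    \end{cases}
\]
and
\[
    (\Lambda f)(t)=\sum_{u\in S_i,\; u\geqslant t}f(u) \qquad\text{if $t\in S_i$.}
\]
Thus $\Pi$ restricts each element to the headers, and $\Lambda$ performs a zeta transform within each set $S_i$.

\begin{prop}
\label{prop:factorization}
We have $\zeta_S=\Lambda\Pi$. Both factors are unitriangular $0/1$ matrices, and $\Pi$ has at most $n^{3/2}$ ones off the diagonal.
\end{prop}

\begin{proof}
Let $t\in S_i$ with $i\leqslant\ell$. Since $\dom(t)\leqslant h_i$, Lemma~\ref{lem:order}(c) shows that $s\geqslant t$ if and only if $sh_i\geqslant t$. When this holds, we have
\[
    \dom(t)\leqslant\dom(sh_i)\leqslant h_i,
\]
so $sh_i\in S_i$ by Lemma~\ref{lem:blocks}(c). Grouping the elements $s\geqslant t$ according to the value of $sh_i$ gives
\[
    (\zeta_Sf)(t)=\sum_{u\in S_i,\; u\geqslant t}\;\;\sum_{sh_i=u}f(s)=(\Lambda\Pi f)(t).
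\]
If $t\in S_{\ell+1}$, then every $s\geqslant t$ lies in $S_{\ell+1}$ by Lemma~\ref{lem:blocks}(d), and again $(\zeta_Sf)(t)=(\Lambda\Pi f)(t)$.

Order $S$ by a linear extension of the natural partial order. Then $\Lambda$ is unitriangular. So is $\Pi$, because $sh_i\leqslant s$ for all $s$ and $uh_i=u$ for $u\in S_i$. In the column of $\Pi$ indexed by $s$, an off-diagonal one can occur only in the rows $sh_1,\ldots,sh_\ell$. Hence there are at most $n\ell\leqslant n^{3/2}$ of them in all.
\end{proof}

\begin{example}
Let $S=E$ be the lattice of set partitions of $\{1,2,3,4\}$, ordered by refinement. We omit singletons when writing a set partition. Here $n=15$ and $k=4$, and we may take
\[
    h_1=123 \qquad\text{and}\qquad B_1=\{\hat0,\,12,\,13,\,23,\,123\}.
\]
Among the ten remaining elements, only $1234$ has at least four remaining elements weakly below it. Hence $h_2=1234$ and these ten elements form $B_2$. We find that
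\[
    (\Pi f)(12)=f(12)+f(124)+f(12|34) \qquad\text{and}\qquad (\Pi f)(123)=f(123)+f(1234).
\]
The sum of these two values is $(\zeta_Sf)(12)$.
\end{example}

\subsection{Lattices}
\label{sec:lattices}

When every element of $S$ is an idempotent, the factor $\Lambda$ is sparse as well.

\begin{theorem}
\label{thm:lattices}
The zeta transform of a meet semilattice with $n$ elements can be computed with at most $2n^{3/2}$ additions, and its M\"obius transform with at most $2n^{3/2}$ subtractions. In particular, this holds for every finite lattice.
\end{theorem}

\begin{proof}
The off-diagonal ones of $\Lambda$ correspond to the pairs $t<u$ lying in a common block. Let $N$ be the number of elements that are not headers. By Lemma~\ref{lem:blocks}(b), there are at most $(k-2)N$ such pairs in which $u$ is not a header. If $u$ is a header, then $t$ is not a header and $t$ determines $u$, so there are at most $N$ further pairs. The total is at most $(k-1)N\leqslant n^{3/2}$. Now apply Proposition~\ref{prop:factorization} and Lemma~\ref{lem:circuits}(b).
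\end{proof}

\section{Fourier transforms of inverse semigroups}
\label{sec:upper}

The proof of Theorem~\ref{thm:lattices} uses the fact that only one element has a given header as its domain. In a general inverse semigroup there may be many such elements, each lying above many others.

\begin{example}
\label{ex:dense}
Let $G$ be an elementary abelian $2$-group with $|G|\geqslant4$. Let $S$ consist of $G$, a zero, and the pairs $(\varepsilon,\chi)$, where $\varepsilon=\pm1$ and $\chi$ is a nontrivial character of $G$. Define a commutative product by
\[
    g\,(\varepsilon,\chi)=(\chi(g)\varepsilon,\chi)
    \qquad\text{and}\qquad
    (\varepsilon,\chi)(\varepsilon',\chi')=
    \begin{cases}
        (\varepsilon\varepsilon',\chi), & \text{if $\chi=\chi'$,}\\
        0, & \text{otherwise.}
    \end{cases}
\]
This is an inverse semigroup with $3|G|-1$ elements. Its only header is the identity, so $\Lambda=\zeta_S$, which has more than $|G|^2$ nonzero entries. Its dense part is essentially the Walsh--Hadamard transform on $G$.
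\end{example}

We show in Section~\ref{sec:cosets} that sums over the cosets of a subgroup are cheap once the Fourier transform on the group is known. In Section~\ref{sec:headers} we apply this to the dense part of $\Lambda$, and in Section~\ref{sec:main} we assemble the upper bound.

\subsection{Sums over cosets}
\label{sec:cosets}

\begin{lemma}
\label{lem:cosets}
Let $K$ be a subgroup of index $m$ in a finite group $G$. Given the values of a function $\phi\colon G\to\CC$ and the entries of $\FT_G(\phi)$, the $m$ sums
\[
    \sum_{g\in xK}\phi(g), \qquad xK\in G/K,
\]
can be computed with at most $m\sqrt{2|G|}$ gates.
\end{lemma}

\begin{proof}
Adding the values of $\phi$ directly takes fewer than $|G|$ gates.

For a second method, note that the required sums are the coordinates of the vector $\sum_g\phi(g)\,gK$ in the permutation module $\CC[G/K]$. Choose an isomorphism of $G$-modules
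\[
    \Theta\colon \CC^{d_1}\oplus\cdots\oplus\CC^{d_q}\longrightarrow\CC[G/K],
\]
where $G$ acts on $\CC^{d_j}$ by one of the representations $\rho_j$ used in $\FT_G$. Then $d_1+\cdots+d_q=m$. Let $(w_1,\ldots,w_q)$ be the preimage of the coset $K$. We have
\[
    \sum_{g\in G}\phi(g)\,gK=\Theta\big(\widehat\phi(\rho_1)w_1,\ldots,\widehat\phi(\rho_q)w_q\big).
\]
The vectors $w_j$ and the map $\Theta$ do not depend on $\phi$. Hence the products $\widehat\phi(\rho_j)w_j$ take at most $\sum_j d_j^2\leqslant m^2$ gates, and applying $\Theta$ takes at most $m^2$ more.

The better of the two methods uses at most $\min(|G|,2m^2)\leqslant m\sqrt{2|G|}$ gates.
\end{proof}

\subsection{The contribution of a header}
\label{sec:headers}

For $h\in E$ and a set $B$ of idempotents strictly below $h$, let $H_{h,B}$ be the linear map that sends a function $f$ on $L_h$ to the function on $\bigcup_{e\in B}L_e$ given by
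\[
    (H_{h,B}f)(t)=\sum_{u\in L_h,\; u\geqslant t}f(u).
\]
The next result bounds its cost by $O(\sqrt n)$ for each input and each output.

\begin{prop}
\label{prop:header}
With $c_0$ as in Theorem~\ref{thm:groups}, we have
\[
    \size(H_{h,B})\leqslant\sqrt n\,\Big(c_0|L_h|+3\sum_{e\in B}|L_e|\Big).
\]
\end{prop}

\begin{proof}
Write $G=G_h$ and $r=r_h$. By~\eqref{eq:count}, we have $|L_h|=r|G|$ and
\begin{equation}
\label{eq:key}
    r\sqrt{|G|}\leqslant\sqrt n.
\end{equation}
The elements of $L_h$ are the products $p_ag$ with $a\in[h]$ and $g\in G$. Define $\phi_a(g)=f(p_ag)$. We first compute $\FT_G(\phi_a)$ for all $a\in[h]$. This is done only once, and it takes at most $c_0r|G|^{3/2}\leqslant c_0\sqrt n\,|L_h|$ gates.

Now fix $e\in B$. Since $he=e$, the group $G$ acts on the set $Ge$ by left multiplication and $e\in Ge$. Let $K=\{g\in G : ge=e\}$ be the stabilizer of $e$, and let $m$ be its index. By Lemma~\ref{lem:order}(a), we have $Ge\subseteq L_e$. Therefore
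\[
    m=|Ge|\leqslant|L_e|.
\]
For $t\in L_e$, the relation $p_ag\geqslant t$ means that $p_age=t$. The product $p_age$ depends only on $a$ and the coset $gK$. Thus
\[
    (H_{h,B}f)(t)=\sum_{\substack{a\in[h],\; xK\in G/K\\ p_axe=t}}\;\;\sum_{g\in xK}\phi_a(g).
\]
By Lemma~\ref{lem:cosets}, the $rm$ inner sums take at most $rm\sqrt{2|G|}$ gates. Each of them contributes to exactly one $t\in L_e$, so the outer sums take at most $rm$ gates. By~\eqref{eq:key}, the total cost for $e$ is at most
\[
    (\sqrt2+1)\sqrt n\,m\leqslant3\sqrt n\,|L_e|.
\]
Summing over $e\in B$ completes the proof.
\end{proof}

\subsection{The upper bound}
\label{sec:main}

\begin{prop}
\label{prop:zeta}
Both $\size(\zeta_S)$ and $\size(\zeta_S^{-1})$ are at most $(c_0+6)n^{3/2}$.
\end{prop}

\begin{proof}
Split $S$ into $X=L_{h_1}\cup\cdots\cup L_{h_\ell}$ and $Y=S\setminus X$. If $t\in L_{h_i}$ and $t\leqslant u$ with $u\in S_i$, then $\dom(u)=h_i$, and so $u=t$. With respect to this splitting, we therefore have
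\[
    \Lambda(x,y)=(x,\;Hx+\Lambda_0y)
    \qquad\text{and}\qquad
    \Lambda^{-1}(x,y)=\big(x,\;\Lambda_0^{-1}(y-Hx)\big).
\]
Here $\Lambda_0$ is the principal submatrix of $\Lambda$ on $Y$, and $H$ is the direct sum of the maps $H_{h_i,\,B_i\setminus\{h_i\}}$ for $1\leqslant i\leqslant\ell$, extended by zero rows on $S_{\ell+1}$.

By Lemmas~\ref{lem:order}(b) and~\ref{lem:blocks}(b), each column of the unitriangular matrix $\Lambda_0$ has at most $k-2\leqslant\sqrt n$ ones off the diagonal. Hence $\Lambda_0$ and $\Lambda_0^{-1}$ each take at most $n^{3/2}$ gates. The sets $L_e$ are disjoint and each idempotent lies in one block, so Proposition~\ref{prop:header} gives
\[
    \size(H)\leqslant\sqrt n\,\big(c_0|X|+3|Y|\big)\leqslant(c_0+3)n^{3/2}.
\]
Adding or subtracting $Hx$ takes at most $n$ gates. Finally, $\Pi$ and $\Pi^{-1}$ each take at most $n^{3/2}$ gates by Proposition~\ref{prop:factorization}. The result follows from $\zeta_S=\Lambda\Pi$.
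\end{proof}

\begin{theorem}
\label{thm:upper}
There is an absolute constant $C$ such that, for every inverse semigroup $S$ with $n$ elements and every choice of bases of its simple modules,
\[
    \size(\FT_S),\ \size(\FT_S^{-1}),\ \size(\mu_S)\;\leqslant\;Cn^{3/2}.
\]
\end{theorem}

\begin{proof}
As explained in Section~\ref{sec:fourier}, we may use the bases of Theorem~\ref{thm:steinberg}. Then $\FT_S$ consists of $\zeta_S$ followed, for each class $[e]$, by $r_e^2$ Fourier transforms on $G_e$. These act on disjoint sets of coordinates that together cover $S$. By Theorem~\ref{thm:groups} and~\eqref{eq:count}, they take at most
\[
    c_0\sum_{[e]}r_e^2\,|G_e|^{3/2}\leqslant c_0n^{3/2}
\]
gates, and so do their inverses. Proposition~\ref{prop:zeta} now gives the bounds for $\FT_S$ and $\FT_S^{-1}$.

To compute a convolution, transform both factors, multiply the resulting matrices, and apply $\FT_S^{-1}$. By~\eqref{eq:cubes}, the matrix products take at most $2n^{3/2}$ operations.
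\end{proof}

\section{Lower bounds}
\label{sec:lower}

In Section~\ref{sec:counting} we bound the number of zero patterns that small circuits can produce. We use this in Section~\ref{sec:hard} to show that the exponent $3/2$ cannot be lowered, and in Section~\ref{sec:noninverse} to treat semigroups that are not inverse.

\subsection{Counting circuits}
\label{sec:counting}

The \defn{support} of a linear or bilinear map is the set of positions of its nonzero coefficients. Since the scalars in a circuit are arbitrary, we count supports instead of circuits. We use the following theorem of R\'onyai, Babai and Ganapathy~\cite{RBG}. If $P_1,\ldots,P_N$ are polynomials of degree at most $d$ in $v$ variables, then the number of distinct sets $\{i : P_i(z)\neq0\}$, for $z\in\CC^v$, is at most $\binom{Nd+v}{v}$.

\begin{lemma}
\label{lem:counting}
Let $2\leqslant n\leqslant\sigma\leqslant n^2$ be integers. The linear maps $\CC^n\to\CC^n$ of size at most $\sigma$ have at most $n^{25\sigma}$ distinct supports. The same holds for the bilinear maps $\CC^n\times\CC^n\to\CC^n$ of size at most $\sigma$.
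\end{lemma}

\begin{proof}
We count products as gates. After adding unused gates, we may assume that there are exactly $\sigma$ of them. The number of nodes is then at most $2n+\sigma+1\leqslant n^4$. Apart from its scalars, a circuit is specified by the kind of each gate, the two arguments of each gate, and the $n$ output nodes. This gives at most $(2n^8)^\sigma n^{4n}\leqslant n^{13\sigma}$ choices.

Fix one choice and regard the scalars as variables. There are at most $2\sigma$ of them. The computed map has at most $n^3$ coefficients, and each is a polynomial in these variables. Its degree is at most $\sigma$, because each monomial contains at most one scalar from each gate. The number of supports for this choice is therefore at most
\[
    \binom{n^3\sigma+2\sigma}{2\sigma}\leqslant(2n^5)^{2\sigma}\leqslant n^{12\sigma}. \qedhere
\]
\end{proof}

\subsection{Lattices of points and lines}
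\label{sec:hard}

Let $q$ be a prime with $2q^2+2\leqslant n$. The plane $\FF_q^2$ has $q^2$ points and $q^2$ nonvertical lines. Let $I$ be the set of pairs $(p,\lambda)$ in which $\lambda$ is a nonvertical line and $p$ is a point on it, so that $|I|=q^3$.

For $A\subseteq I$, we define a poset $E_A$. Its elements are the points, the nonvertical lines, a least element $\hat0$, a greatest element $\hat1$, and $n-2q^2-2$ further elements. The only strict relations that involve neither $\hat0$ nor $\hat1$ are
\[
    p<\lambda \qquad\text{for $(p,\lambda)\in A$.}
\]
Two lines have at most one point in common, so all meets exist. Hence $E_A$ is a lattice with $n$ elements. Its underlying set does not depend on $A$.

\begin{theorem}
\label{thm:lower}
For every sufficiently large $n$, there is a lattice $S$ with $n$ elements such that
\[
    \size(\FT_S),\ \size(\FT_S^{-1}),\ \size(\mu_S)\;\geqslant\;\frac{n^{3/2}}{700\log_2n}.
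\]
\end{theorem}

\begin{proof}
For large $n$, Bertrand's postulate gives a prime $q$ with $\sqrt n/3\leqslant q\leqslant\sqrt{(n-2)/2}$. There are then $2^{q^3}\geqslant2^{n^{3/2}/27}$ choices of $A$.

Let $S=E_A$, and recall that $\FT_S=\zeta_S$. Each of the three maps has a support that determines $A$. Indeed, for a point $p$ and a line $\lambda$, the $(p,\lambda)$ entries of $\zeta_S$ and $\zeta_S^{-1}$ are $1$ and $-1$ if $(p,\lambda)\in A$, and are both $0$ otherwise. Moreover, $p\wedge\lambda=p$ if and only if $(p,\lambda)\in A$.

Put $\sigma=\lfloor n^{3/2}/(700\log_2n)\rfloor$, which lies between $n$ and $n^2$ for large $n$. By Lemma~\ref{lem:counting}, the number of sets $A$ for which at least one of the three maps has size at most $\sigma$ is at most
\[
    3n^{25\sigma}\leqslant3\cdot2^{n^{3/2}/28}.
\]
For large $n$, this is smaller than the number of choices of $A$.
\end{proof}

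\begin{remark}
The proof does not produce an explicit lattice. If only additions are allowed, then $E_I$ is an explicit example, and Theorem~\ref{thm:lattices} is sharp up to a constant factor. This follows from a classical argument that goes back to Nechiporuk (see~\cite{JS}). The value of the zeta transform at a point involves the $q$ nonvertical lines through that point. Computing it requires at least $q-1$ gates whose sums involve two or more of these lines. There is no cancellation, and two lines share at most one point, so none of these gates is used for another point. Hence at least $q^2(q-1)$ additions are needed.
\end{remark}

\subsection{Semigroups that are not inverse}
\label{sec:noninverse}

For any semigroup $S$ with $n$ elements, the matrix of $\FT_S$ has at most $n$ rows, so $\size(\FT_S)\leqslant n^2$. This bound is nearly attained under either half of the definition of an inverse semigroup.

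\begin{theorem}
\label{thm:noninverse}
There is an absolute constant $c>0$ with the following property. For every sufficiently large $m$, there exist
\begin{enumerate}[label=(\alph*)]
\item a semigroup whose idempotents commute, and
\item a regular semigroup,
\end{enumerate}
each with $n=5m+1$ elements, whose Fourier transforms have size at least $cn^2/\log n$ for every choice of bases.
\end{theorem}

\begin{proof}
Put $\sigma=\lfloor m^2/(26\log_2m)\rfloor$. By Lemma~\ref{lem:counting}, at most $2^{25m^2/26}$ of the $0/1$ matrices of order $m$ have size at most $\sigma$. For large $m$, more than half of all $0/1$ matrices of order $m$ have distinct columns, each containing at least two ones. We can therefore choose such a matrix $M$ with $\size(M)>\sigma$.

Both semigroups will consist of $m$-tuples of $2\times2$ matrices. For a $2\times2$ matrix $X$, let $X^{(j)}$ be the tuple with $X$ in position $j$ and zeros elsewhere. Let $u_1,u_2$ be the standard column vectors in $\CC^2$.

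(a) Let $S$ consist of $0$, the $4m$ elements $(u_au_b^{\mathsf T})^{(j)}$, and the $m$ elements
\[
    s_i=\sum_{j=1}^m\begin{pmatrix}0&M_{ji}\\0&0\end{pmatrix}^{(j)}.
\]
We have $s_is_{i'}=0$, and every other product is either $0$ or a single matrix unit. Thus $S$ is a semigroup. Its idempotents are $0$ and the elements $(u_au_a^{\mathsf T})^{(j)}$, and they commute.

(b) Consider the row vectors $w_0=(1,0)$ and $w_1=(1,1)$. Let $S$ consist of $0$, the $4m$ elements $(u_aw_b)^{(j)}$, and the $m$ elements
\[
    s_i=\sum_{j=1}^m\big(u_1w_{M_{ji}}\big)^{(j)}=\sum_{j=1}^m\begin{pmatrix}1&M_{ji}\\0&0\end{pmatrix}^{(j)}.
\]
We have $w_bu_a\in\{0,1\}$ and $w_bu_1=w_1u_a=1$ for all $a$ and $b$. It follows that $s_is_{i'}=s_{i'}$ and that $S$ is closed under multiplication. The elements $0$ and $s_i$ are idempotents, and $x\,(u_1w_1)^{(j)}\,x=x$ for $x=(u_aw_b)^{(j)}$. Hence $S$ is regular.

In both cases, the conditions on the columns of $M$ ensure that $|S|=5m+1$. The projection $\pi_j$ onto position $j$ is an irreducible representation of $S$, because its image spans the algebra of $2\times2$ matrices. If $f$ is supported on $\{s_1,\ldots,s_m\}$, then the upper right entry of $\widehat f(\pi_j)$ is
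\[
    \sum_{i=1}^mM_{ji}f(s_i).
\]
Whatever basis is used for $\pi_j$, this entry is a linear combination of four outputs of $\FT_S$, so it can be recovered with three gates. Therefore $\size(\FT_S)\geqslant\size(M)-3m>\sigma-3m$, which proves the theorem.
\end{proof}

\begin{remark}
The algebras in Theorem~\ref{thm:noninverse} are not semisimple. There are also semigroups that are not inverse but have semisimple algebras. We do not know whether the bound of Theorem~\ref{thm:upper} holds for all of them.
\end{remark}

\end{document}
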